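\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{From geodesic flow on the Fermat quartic\\ to an electronic generator of provably robust chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The geodesic flow on a negatively curved surface of genus 3 is written as a polynomial equation for three complex amplitudes and made the attractor of an autonomous circuit with six integrators. For all positive values of the circuit parameters we prove, without computer assistance, that this attractor is uniformly hyperbolic and attracts almost every initial state. Both properties survive all sufficiently small perturbations of the equations. The positive Lyapunov exponent is determined to about one percent, and the negative exponents transverse to the attractor are found exactly. The six output signals are mutually uncorrelated and have exponentially decaying autocorrelations. Their common power spectrum is analytic and strictly positive at every frequency.
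\end{abstract}

\maketitle

Uniformly hyperbolic sets are the best understood carriers of deterministic chaos~\cite{Anosov,Smale,KH}. Along every trajectory of such a set, each perturbation splits into an exponentially growing part, an exponentially decaying part and a shift in time. The classical conservative example is the geodesic flow on a closed surface of negative curvature, which is an Anosov flow. The dissipative counterparts are the hyperbolic attractors. They are rough, or structurally stable, so a device built on one of them keeps its type of dynamics when its elements deviate slightly from their nominal characteristics.

It is difficult to prove that a given physical system has this property. For the periodically driven van der Pol oscillators of Ref.~\cite{K05}, Wilczak~\cite{Wilczak} gave a computer-assisted proof at one parameter set, in a narrow trapping region made of about eight million boxes. Because of the drive, the corresponding flow is not mixing. Hunt and MacKay~\cite{HM} showed that the triple linkage is an Anosov system, and has a hyperbolic attractor when friction and feedback are added, for parameters sufficiently close to a limiting case. Kourganoff's Anosov linkage~\cite{Kour} also has an undetermined small parameter. The recent fully explicit example of Donnay and Visscher~\cite{DV} is a conservative geodesic flow on a surface of genus about $1.7\times10^{10}$, and its verification uses a computer.

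Kuznetsov~\cite{K16} proposed an electronic generator that imitates the geodesic flow on the Schwarz surface
\begin{equation}\label{schwarz}
\cos\theta_1+\cos\theta_2+\cos\theta_3=0 .
\end{equation}
Its merits are nearly uniform expansion in continuous time and a smooth power spectrum. The evidence for these properties is numerical, and the numerical test of hyperbolicity~\cite{K15} concerns a simplified model. The Lyapunov spectrum computed for the circuit equations contains two exponents close to zero, whereas a hyperbolic attractor of an autonomous flow has exactly one zero exponent. In this article we replace the surface (\ref{schwarz}) by an algebraic curve of the same genus. The resulting generator has the same orbit structure as the Schwarz flow, and its robustness and spectral properties can be proved for all parameter values.

We begin with the geodesic flow. For complex three-vectors, $a\cdot b=\sum a_jb_j$ and $a\times b$ are given by the usual bilinear formulas, and $|a|^2=a\cdot\bar a$. For $z\in\mathbb C^3$ put
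\begin{equation}
Q=(z_1^3,z_2^3,z_3^3),\qquad P=z\cdot Q=z_1^4+z_2^4+z_3^4,\qquad N=\bar z\times Q .
\end{equation}
Elementary vector algebra gives
\begin{equation}\label{ident}
\bar z\cdot N=Q\cdot N=0,\qquad |N|^2=|z|^2|Q|^2-|P|^2,\qquad \bar N\times Q=P\bar Q-|Q|^2z .
\end{equation}
Since $dP=4Q\cdot dz$, the equation $\dot z=N$, a complex analogue of Nambu's equation~\cite{Nambu}, conserves both $|z|^2$ and $P$. It therefore defines a flow on each three-dimensional manifold
\begin{equation}
M_\mu=\{z:\ |z|^2=\mu,\ P=0\},\qquad \mu>0 .
\end{equation}
The substitution $z\to\sqrt\mu\,z$ shows that the flow on $M_\mu$ is the flow on $M_1$ sped up by the factor $\mu^{3/2}$. Identifying points that differ by a common phase maps $M_1$ onto the Fermat quartic $\Sigma=\{P=0\}\subset\mathbb{CP}^2$, a closed connected surface of genus 3.

\medskip\noindent\textbf{Lemma.} \textit{The flow $\dot z=N$ on $M_1$ is the unit-speed geodesic flow of a metric on $\Sigma$ with curvature}
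\begin{equation}\label{curv}
K=-2|Q|^2,\qquad -\tfrac12\le K\le-\tfrac29 .
\end{equation}
\textit{The average of $|Q|^2$ over the normalized Liouville measure is}
\begin{equation}\label{sigma}
\sigma=\frac43\,\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2}=0.1523\ldots
\end{equation}
\textit{This flow is orbit equivalent to the geodesic flow on the Schwarz surface.}
\medskip

Here two flows are orbit equivalent if a homeomorphism maps the oriented trajectories of one onto those of the other. The geometry behind the Lemma is classical. Links of homogeneous singularities are related to unit tangent bundles in Refs.~\cite{Milnor,GG}. The metric is a multiple of the Bergman metric of $\Sigma$, whose curvature was studied by Lewittes~\cite{Lew}. What we need from it is the polynomial form of the equations of motion, which we verify directly.

\medskip\noindent\textit{Proof.} By (\ref{ident}), the vector fields $X=N$, $H=iN$ and $V=iz$ are tangent to $M_1$, mutually orthogonal and nonzero. The derivative of $N$ is
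\[
DN\,\xi=\bar\xi\times Q+\bar z\times(3z_j^2\xi_j)_{j=1}^3 .
\]
Hence $DN\,(iz)=2iN$, and $i\,DN\,N-DN\,(iN)=2i\bar N\times Q=-2|Q|^2iz$ on $M_1$. The commutators are therefore
\begin{equation}\label{comm}
[V,X]=H,\qquad [V,H]=-X,\qquad [X,H]=-2|Q|^2\,V .
\end{equation}

Let $\pi:M_1\to\Sigma$ be the projection. Since $N(e^{i\theta}z)=e^{2i\theta}N(z)$, we have $\pi_*N(e^{i\theta}z)=e^{i\theta}\pi_*N(z)$. Thus, as $z$ runs through a fiber, the vector $\pi_*N(z)$ runs once around a circle in the tangent plane of $\Sigma$. Declare these vectors to have unit length. This defines a conformal metric and identifies $M_1$ with its unit tangent bundle. Under this identification $V$ rotates the unit vector, $X$ projects to it, and $H$ projects to its rotation by a right angle. For the coframe $e_1,e_2,e_3$ dual to $X,H,V$, the relations (\ref{comm}) read
\[
de_1=e_3\wedge e_2,\qquad de_2=-e_3\wedge e_1,\qquad de_3=2|Q|^2e_1\wedge e_2 .
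\]
These are Cartan's structure equations. So $e_3$ is the Levi-Civita connection form, $X$ is the geodesic field, and $K=-2|Q|^2$.

Convexity gives $|Q|^2=\sum|z_j|^6\ge1/9$. The condition $P=0$ gives $|z_1|^4\le|z_2|^4+|z_3|^4\le(1-|z_1|^2)^2$, so $|z_1|^2\le1/2$. The same holds for $z_2$ and $z_3$. Hence $|Q|^2\le1/4$, which proves (\ref{curv}).

In the coordinates $p=z_1/z_3$, $q=z_2/z_3$ the curve is $p^4+q^4+1=0$, and $\dot z=N$ gives $\dot p=-q^3z_3$. The area element is thus $dA=|q|^{-6}|z_3|^{-2}d^2p$. The cyclic permutation of the $z_j$ preserves $N$ and so is an isometry. Using $\sum|z_j|^2=1$, we obtain
\[
\mathrm{Area}=3\int_\Sigma|z_3|^2dA=12\int_{\mathbb C}\frac{d^2p}{|1+p^4|^{3/2}}
=3\int_{\mathbb C}\frac{d^2t}{|t|^{3/2}|1+t|^{3/2}}=3\pi\,\frac{\Gamma(1/4)^2}{\Gamma(3/4)^2}.
\]
The last step is the case $a=b=1/4$ of the complex beta integral
\[
\int_{\mathbb C}|t|^{2a-2}|1+t|^{2b-2}d^2t=\pi\,\frac{\Gamma(a)\Gamma(b)\Gamma(1-a-b)}{\Gamma(1-a)\Gamma(1-b)\Gamma(a+b)} .
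\]
The Gauss--Bonnet formula $\int K\,dA=-8\pi$ now gives (\ref{sigma}).

The Schwarz surface also has genus 3, its curvature is nonpositive, and its geodesic flow is Anosov~\cite{HM}. Write either of the two metrics as $e^{2s}g_0$, where $g_0$ has curvature $-1$. The curvature $K_\tau$ of $e^{2\tau s}g_0$ satisfies $e^{2\tau s}K_\tau=-(1-\tau)+\tau e^{2s}K_1$, which is negative for $0\le\tau<1$. The metrics of curvature $-1$ on a closed surface form a connected set. So the two flows are joined by a path of Anosov flows, and structural stability~\cite{Anosov} makes them orbit equivalent. \hfill$\square$
\medskip

To obtain a self-oscillating system, we add a gain with saturation and a feedback that suppresses $P$:
\begin{equation}\label{main}
\begin{aligned}
\dot z_1&=(\mu-|z|^2)z_1+\bar z_2z_3^3-\bar z_3z_2^3-(\alpha+i\beta)P\bar z_1^3,\\
\dot z_2&=(\mu-|z|^2)z_2+\bar z_3z_1^3-\bar z_1z_3^3-(\alpha+i\beta)P\bar z_2^3,\\
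\dot z_3&=(\mu-|z|^2)z_3+\bar z_1z_2^3-\bar z_2z_1^3-(\alpha+i\beta)P\bar z_3^3 .
\end{aligned}
\end{equation}
The idea of stabilizing a geodesic flow by dissipation and feedback is that of Refs.~\cite{HM,K15,K16}. The difference is that here all the added terms vanish on $M_\mu$. The geodesic flow is therefore reproduced exactly, and no small parameter is needed.

Equations (\ref{main}) can be implemented with integrators, summing amplifiers and multipliers. Let the voltages of six integrators with capacitance $C_0$ be the real and imaginary parts of $Z_1,Z_2,Z_3$. Let each multiplier deliver the product of its inputs divided by a fixed voltage $Z_0$. For $Z_j=x+iy$, four multipliers form $x^2$, $y^2$, $x(x^2-3y^2)$ and $y(3x^2-y^2)$, which provide $|Z_j|^2$ and $Z_j^3$. Six more form the components of $|Z|^2Z$. There remain twelve complex products, of three multipliers each: three for $P$, six for $N$ and three for $P\bar Q$. The total is 54 multipliers.

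The resulting signals are fed to the integrators through resistors $R_1,\dots,R_4$, with the signs set by inverters, and a linear feedback of conductance $G$ is added. With ideal elements the balance of currents is
\begin{equation}\label{circuit}
C_0\frac{dZ}{dt}=GZ-\frac{|Z|^2Z}{R_1Z_0^2}+\frac{N(Z)}{R_2Z_0^3}-\Big(\frac1{R_3}+\frac i{R_4}\Big)\frac{P(Z)\overline{Q(Z)}}{Z_0^6}.
\end{equation}
Setting $Z=(R_2/R_1)Z_0z$ and measuring time in units of $C_0R_1^3/R_2^2$, we arrive at (\ref{main}) with
\begin{equation}
\mu=\frac{GR_1^3}{R_2^2},\qquad \alpha=\frac{R_2^4}{R_1^3R_3},\qquad \beta=\frac{R_2^4}{R_1^3R_4}.
\end{equation}
Thus the following theorem applies to every positive choice of $C_0,Z_0,G,R_1,\dots,R_4$.

\medskip\noindent\textbf{Theorem.} \textit{Let $\mu>0$, $\alpha>0$ and $\beta\ne0$ in (\ref{main}).}

(i) \textit{The manifold $M=M_\mu$ is a uniformly hyperbolic attractor. The motion on it is the geodesic flow of the Lemma with speed $\mu^{3/2}$.}

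(ii) \textit{The nonwandering set consists of $M$, a hyperbolic source at the origin and 31 hyperbolic saddle periodic orbits. Every trajectory tends to $M$, except the origin and those on the stable manifolds of the saddles, which have dimension at most four in $\mathbb R^6$.}

(iii) \textit{Fix $\rho>\mu$. Every $C^2$ vector field that is sufficiently $C^1$-close to (\ref{main}) on the ball $|z|^2\le\rho$ has a uniformly hyperbolic attractor orbit equivalent to the Schwarz geodesic flow. It attracts an open dense subset of the ball of full measure. Its physical measure is mixing, so the output signals have no discrete spectral lines.}

(iv) \textit{The physical measure of (\ref{main}) is the Liouville measure on $M$. Its Lyapunov exponents are}
\begin{equation}\label{lyap}
\lambda,\quad 0,\quad -\lambda,\quad -2\mu,\quad -4\alpha\sigma\mu^3,\quad -4\alpha\sigma\mu^3,
\qquad\text{\textit{where}}\quad 0.541<\frac{\lambda}{\mu^{3/2}}<0.552 .
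\end{equation}
\textit{In a suitable norm, the instantaneous rate of expansion at every point of $M$ lies between $\frac{\sqrt2}3\mu^{3/2}$ and $\frac{\sqrt2}2\mu^{3/2}$.}

(v) \textit{With respect to this measure, the six signals $\mathrm{Re}\,z_j$, $\mathrm{Im}\,z_j$ of (\ref{main}) have zero mean and are pairwise uncorrelated at all time lags. They have a common autocorrelation function, which decays exponentially. Their power spectral density is real analytic and strictly positive on the whole frequency axis.}
\medskip

A physical measure is an invariant measure that describes the time averages of almost every initial state in the basin. We use the following known facts~\cite{Bowen,BR,Ratner}. A hyperbolic attractor of a $C^2$ flow has such a measure. It is the only invariant probability measure on the attractor that is absolutely continuous along unstable manifolds. It is mixing unless the attractor is a suspension with constant return time.

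We denote the flow by $\varphi_t$ and put $r=|z|^2$. From (\ref{ident}) and (\ref{main}),
\begin{equation}\label{rP}
\dot r=2(\mu-r)r-2\alpha|P|^2,\qquad \dot P=4\big[\mu-r-(\alpha+i\beta)|Q|^2\big]P .
\end{equation}
Introduce the function
\begin{equation}
U=\tfrac12(r-\mu)^2+\tfrac14\alpha|P|^2 .
\end{equation}
Its Euclidean gradient in $\mathbb R^6=\mathbb C^3$ is $\nabla U=2(r-\mu)z+2\alpha P\bar Q$. The right-hand side of (\ref{main}) equals $-\frac12\nabla U+N-i\beta P\bar Q$, and its last two terms conserve both $r$ and $|P|$. Hence
\begin{equation}\label{Udot}
\dot U=-\tfrac12|\nabla U|^2 .
\end{equation}

\medskip\noindent\textit{Proof of (i).} On $M$ the equations reduce to $\dot z=N$, so the flow there is a transitive Anosov flow by the Lemma. The function $U$ is proper and vanishes exactly on $M$. A critical point of $U$ with $P\neq0$ has $Q$ parallel to $\bar z$, that is, $N=0$, and this does not occur near $M$. Thus for small $c>0$ the region $U\le c$ contains no critical points outside $M$. By (\ref{Udot}) it is a trapping region whose maximal invariant set is $M$.

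For a perturbation $\xi$ at a point of $M$, put $\delta r=dr(\xi)$ and $\delta P=dP(\xi)$. These are coordinates on the normal space $\mathbb R^6/TM$, as one sees by taking $\xi=z,\ \bar Q,\ i\bar Q$. Linearizing (\ref{rP}) gives
\begin{equation}\label{normal}
\frac{d}{dt}\delta r=-2\mu\,\delta r,\qquad \frac{d}{dt}\delta P=-4(\alpha+i\beta)|Q|^2\delta P,\qquad |Q|^2\ge\mu^3/9 .
\end{equation}
So the normal space is uniformly contracted.

Let $E\subset TM$ be the sum of the flow direction and the unstable direction. The derivatives $D\varphi_{-t}|_E$, $t\ge0$, are uniformly bounded. The quotient $\mathbb R^6/E$ is contracted exponentially, because both $TM/E$ and $\mathbb R^6/TM$ are. In the splitting $E\oplus E^\perp$ write
\[
D\varphi_n=\begin{pmatrix}A_n&F_n\\0&D_n\end{pmatrix},\qquad
L(z)=-\sum_{j\ge0}A_{j+1}(z)^{-1}F_1(\varphi_jz)D_j(z).
\]
The series converges uniformly. The $E$-component of $D\varphi_n(L\xi,\xi)$ equals $-\sum_{j\ge n}A_nA_{j+1}^{-1}F_1(\varphi_jz)D_j\xi$, which decays exponentially, as does the other component $D_n\xi$. No nonzero vector of $E$ tends to zero under the flow. Hence the graph of $L$ is exactly the set of vectors that tend to zero, and it is a continuous invariant stable bundle complementary to $E$. This proves hyperbolicity, however weak the transverse contraction may be. \hfill$\square$

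\medskip\noindent\textit{Proof of (ii).} By (\ref{Udot}), all trajectories are bounded in forward time, each tends to a connected component of the critical set of $U$, and noncritical points are wandering. The critical points with $P=0$ are the points of $M$ and the origin. At the origin all eigenvalues equal $\mu$.

At a critical point with $P\ne0$ we have $\alpha P\bar z_j^4=(\mu-r)|z_j|^2$ for each $j$. Summing gives $\alpha|P|^2=(\mu-r)r$, so $r<\mu$. It follows that all the nonzero $z_j^4$ are equal. If there are $k$ of them, then $|P|=r^2/k$, and $r$ is the unique positive root of $\alpha r^3=k^2(\mu-r)$. Conversely, all such points are critical. They form $\binom3k4^{k-1}$ circles $\{e^{i\theta}z\}$, that is, $3+12+16=31$ circles in all. On each of them $N=0$ and $\dot z=-i(\beta/\alpha)(\mu-r)z\ne0$, so each is a periodic orbit.

We next compute the Hessian $B$ of $U$ on such a circle. Write $U=\frac12(r-\mu)^2+\frac14\alpha r^4v$, where $v=|P|^2/r^4$ is a function on $\mathbb{CP}^2$. At the critical point $dv=0$. So $B$ is the direct sum of the positive number $\partial_r^2U=1+3\alpha r^2v$, a zero along the circle, and a positive multiple of the Hessian of $\ln v$.

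Permuting the coordinates and multiplying them by fourth roots of unity leaves $v$ unchanged. We may therefore take the point $[1:\dots:1:0:\dots:0]$ with $k$ ones. Near it use the homogeneous coordinates $z_j=e^{a_j+ib_j}$ for $j\le k$, with $\sum a_j=\sum b_j=0$, together with $z_j$ for $j>k$. Up to terms of third order,
\[
\ln|P|^2=2\ln k+\frac{16}k\sum(a_j^2-b_j^2),\qquad
\ln r=\ln k+\frac1k\Big(2\sum a_j^2+\sum_{j>k}|z_j|^2\Big),
\]
and therefore
\[
\ln v=-2\ln k+\frac4k\Big(2\sum a_j^2-4\sum b_j^2-\sum_{j>k}|z_j|^2\Big).
\]
Thus the kernel of $B$ is exactly the flow direction, and $B$ has $(k-1)+2(3-k)=5-k$ negative directions.

For a solution $\xi(t)$ of the variational equations along the circle, the second-order terms of (\ref{Udot}) give
\[
\frac d{dt}\langle B\xi,\xi\rangle=-|B\xi|^2 .
\]
So the monodromy operator, taken modulo the flow direction, strictly decreases the nondegenerate form $\langle B\xi,\xi\rangle$ on every nonzero vector. The same holds for the Hermitian extension of this form, which excludes multipliers of modulus one. The form is positive on the stable subspace, where it decreases to zero, and likewise negative on the unstable subspace. Hence there are exactly $5-k$ unstable multipliers, and the stable manifold of the orbit has dimension $k+1\le4$. \hfill$\square$

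\medskip\noindent\textit{Proof of (iii).} By (i) and (ii) the flow satisfies Axiom A. There are no cycles of connections between its basic sets, since $U$ strictly decreases along every connecting trajectory. By (\ref{rP}) the field points into the ball $|z|^2\le\rho$. We can therefore extend it, and its small perturbations, to the sphere $S^6$ by attaching a ball with a single hyperbolic source.

The $\Omega$-stability theorem~\cite{PS} now applies. It states that, for an Axiom A flow without cycles, the nonwandering set of any $C^1$-close flow is hyperbolic with the same dimensions, and is orbit equivalent to the original one by a homeomorphism close to the inclusion. The continuation $M'$ of $M$ is the maximal invariant set of the trapping region $U\le c$, so it is an attractor. Every trajectory in the ball tends to $M'$, to the source, or to one of the 31 saddles. Their stable manifolds still have dimension at most four. Hence the basin of $M'$ is open, dense and of full measure in the ball.

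Suppose that $M'$ is a suspension. Then there is a continuous map from $M'$ to the circle with positive degree on every periodic orbit. By the orbit equivalence, such a map exists on $M$ too. Let $z(t)$ be a periodic orbit on $M$. Since $N(-z)=N(z)$, the curve $-z(-t)$ is also a periodic orbit. The homotopy $e^{i\theta}z(-t)$, $0\le\theta\le\pi$, deforms the reversed first orbit into the second within $M$. The two degrees are therefore opposite, a contradiction. So the physical measure of $M'$ is mixing. \hfill$\square$

\medskip\noindent\textit{Proof of (iv).} The unstable manifolds of points of $M$ lie in $M$, and the Liouville measure is smooth on $M$. It is therefore the physical measure. We denote averages over it by $\langle\,\cdot\,\rangle$. The last three exponents in (\ref{lyap}) follow from (\ref{normal}) and $\langle|Q|^2\rangle=\sigma\mu^3$. The first three are those of the geodesic flow, and to estimate $\lambda$ we may take $\mu=1$.

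By (\ref{comm}), a perturbation $hH+\dot hV$ obeys the Jacobi equation $\ddot h=2|Q|^2h$. On the unstable direction we use $|h|$ as the norm. The expansion rate $w=\dot h/h$ is then the positive solution of the Riccati equation
\[
\dot w+w^2=2|Q|^2
\]
that is bounded on the whole time axis. Comparison with constant solutions and (\ref{curv}) give $\sqrt2/3\le w\le\sqrt2/2$.

As in Ref.~\cite{Manning}, we average the Riccati equation and get $\lambda=\langle w\rangle$ and $\langle w^2\rangle=2\sigma$. The Cauchy--Schwarz inequality and the average of $(w-\sqrt2/3)(\sqrt2/2-w)\ge0$ yield
\begin{equation}
0.541<\frac{\sqrt2}{5}(1+6\sigma)\le\lambda\le\sqrt{2\sigma}<0.552 .
\end{equation}
\hfill$\square$

\medskip\noindent\textit{Proof of (v).} Again take $\mu=1$. Put $f=z_1$ and
\[
C(t)=\langle(f\circ\varphi_t)\,\bar f\,\rangle,\qquad S(\nu)=\int_{-\infty}^{\infty}C(t)e^{-i\nu t}dt\ge0 .
\]
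The flow on $M$ and the Liouville measure are invariant under the cyclic permutation of coordinates, under complex conjugation, and under the map $z\mapsto(iz_1,-iz_2,z_3)$. The last map multiplies the averages of $z_1$, $z_1(t)z_1(0)$, $z_1(t)z_3(0)$ and $z_1(t)\bar z_3(0)$ by $i,-1,i,i$, so these averages vanish. Conjugation shows that $C$ is real. Together with the cyclic symmetry, this proves that the six real signals are centered and pairwise uncorrelated, each with autocorrelation $C/2$.

By Dolgopyat's theorem~\cite{Dol}, correlations of smooth observables decay exponentially for the geodesic flow on a closed surface of negative curvature. Hence $C$ decays exponentially and $S$ is real analytic.

It remains to exclude zeros of $S$. Suppose that $S(\nu)=0$. We first show that the equation
\begin{equation}\label{cohom}
(X-i\nu)u=f
\end{equation}
then has a solution in the Sobolev space $H^1(M)$. Let $(\cdot,\cdot)$ be the scalar product of $L^2(M)$, linear in its first argument. The functions $I_T=\int_0^Te^{-i\nu t}f\circ\varphi_t\,dt$ satisfy
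\[
\|I_T\|^2=|T|\,S(\nu)+O(1)=O(1),\qquad (X-i\nu)I_T=e^{-i\nu T}f\circ\varphi_T-f .
\]
By mixing, $f\circ\varphi_T$ tends weakly to zero. So any weak limit points of $-I_T$ as $T\to+\infty$ and as $T\to-\infty$ are solutions of (\ref{cohom}) with zero mean. They coincide, because a mixing flow has no eigenfunctions with zero mean. Call the common limit $u$.

On a closed surface of negative curvature, the stable and unstable directions of the geodesic flow are spanned by $C^1$ vector fields $Y^s$ and $Y^u$~\cite{HP}. The derivative $Y^s(f\circ\varphi_t)$ decays exponentially as $t\to+\infty$, so $Y^sI_T$ is bounded uniformly for $T>0$. Likewise $Y^uI_T$ is bounded uniformly for $T<0$. Thus the weak derivatives $Y^su$, $Y^uu$ and $Xu$ lie in $L^2$. These three fields form a $C^1$ frame, so $u\in H^1(M)$.

We now show that (\ref{cohom}) has no such solution, using the Fourier analysis of Guillemin and Kazhdan~\cite{GK}. For smooth solutions the conclusion would follow from the finite degree theorem of Ref.~\cite{GPSU}. The direct argument below needs only one derivative.

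Expand $u=\sum u_n$ with $Vu_n=inu_n$, and put $\eta_\pm=\frac12(X\mp iH)$. By (\ref{comm}), $\eta_\pm$ changes the index $n$ by $\pm1$, and $[\eta_+,\eta_-]=-i|Q|^2V$. The fields $X$ and $H$ preserve volume, so $\eta_+^*=-\eta_-$. Put $a_n=\|\eta_+u_n\|^2$ and $b_n=\|\eta_-u_n\|^2$. Then
\begin{equation}\label{GKid}
a_n-b_n=n\,(|Q|^2u_n,u_n)\ge\frac n9\|u_n\|^2,\qquad n\ge0 .
\end{equation}
This identity extends from smooth functions to $H^1$ by density. Since $Vf=if$, equation (\ref{cohom}) becomes
\begin{equation}\label{modes}
\eta_+u_{n-1}+\eta_-u_{n+1}-i\nu u_n=\delta_{n1}f .
\end{equation}

For $n\ge2$, take the scalar product of (\ref{modes}) with $\eta_+u_{n-1}-\eta_-u_{n+1}$ and keep the real part. With $s_n=\mathrm{Im}\,(\eta_+u_n,u_{n+1})$, the result is
\[
a_{n-1}-b_{n+1}=\nu(s_{n-1}-s_n).
\]
Consequently the sequence $J_n=a_{n-1}+a_n-\nu s_{n-1}$ satisfies
\[
J_{n+1}-J_n=a_{n+1}-b_{n+1}\ge0,\qquad n\ge2 .
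\]
Because $u\in H^1$, the sequence $J_n$ tends to zero. Hence $J_n\le0$ for all $n\ge2$. On the other hand, $|\nu s_{n-1}|\le a_{n-1}+\frac14\nu^2\|u_n\|^2$, so (\ref{GKid}) gives
\[
0\ge J_n\ge\Big(\frac n9-\frac{\nu^2}4\Big)\|u_n\|^2 .
\]
Thus $u_n=0$ for all large $n$.

If $u_n=u_{n+1}=0$ and $n\ge2$, then (\ref{modes}) gives $\eta_+u_{n-1}=0$, and (\ref{GKid}) gives $u_{n-1}=0$. By descending induction, $u_n=0$ for all $n\ge1$. Equation (\ref{modes}) with $n=1$ now reads $\eta_+u_0=f$. But $\eta_-f=\frac12(N_1+i\cdot iN_1)=0$, so
\[
\|f\|^2=(\eta_+u_0,f)=-(u_0,\eta_-f)=0 .
\]
This contradiction proves that $S(\nu)>0$ for every $\nu$. \hfill$\square$
\medskip

Hyperbolicity also persists under some perturbations that are not small. Let $P$ be any quartic form whose gradient vanishes only at the origin, put $Q=\frac14\nabla P$, and add a common detuning $i\omega z$ to the equations. The relations (\ref{ident}), (\ref{comm}) and (\ref{Udot}) remain valid, and the equation for $\delta P$ in (\ref{normal}) only acquires a rotation. On $M$ the field is $X+\omega V$, a magnetic flow, and the Jacobi equation becomes $\ddot h=(2|Q|^2-\omega^2)h$. When the coefficient is positive, the flow is Anosov~\cite{Woj}, and it is transitive because it preserves volume. The proof of (i) then shows that $M$ is a hyperbolic attractor whenever $\omega^2<2\min_M|Q|^2$. For the Fermat quartic this range is $|\omega|<\frac{\sqrt2}{3}\mu^{3/2}$.

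In summary, the generator (\ref{circuit}) is autonomous, has six state variables, and reproduces a geodesic flow that is orbit equivalent to the prototype of Ref.~\cite{K16}. The properties supported numerically in that work now have rigorous counterparts: hyperbolicity, uniformity of expansion, and a spectrum without lines or gaps. Unlike the results of Refs.~\cite{Wilczak,HM}, the theorem covers all positive values of the circuit parameters and every initial state. For $\mu\le0$ all trajectories tend to the origin by (\ref{rP}), so the hyperbolic chaos appears directly at the threshold of self-excitation.

The price is a larger number of multipliers, 54 against nine multipliers and three controlled oscillators in Ref.~\cite{K16}. The circuit has been neither built nor simulated. Small mismatches between the channels and small static nonlinear distortions are covered by (iii), but we have not estimated their admissible size or the rate of mixing of the perturbed system. Our results do not decide whether the original circuit of Ref.~\cite{K16} is hyperbolic.

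\end{document}
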